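\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dR}{\mathbf{R}}

\title{Playing against a stationary opponent: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grand-Cl\'ement and Vieille proved that, in a product absorbing game played
against a stationary opponent, Blackwell $\ep$-optimality can always be
achieved by an autonomous automaton with two states, but not always by a
Markovian strategy. We give a short proof of both statements, which quotes
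only Shapley's theorem on discounted games. The positive statement follows
from an exact payoff formula, whose sign need only be checked against the
pure actions of the opponent. The negative one follows from the inequality
$1-q\le(1-q/2)^2$, in a game with two actions per player.
\end{abstract}

\section{Introduction}

This note gives a short and elementary proof of the main theorem of
Grand-Cl\'ement and Vieille \cite{GV}, on zero-sum stochastic games in which
the second player (P2) is confined to stationary strategies.

The restriction comes from robust Markov decision processes (MDPs), where an
adversary selects the transition probabilities before play starts; see
\cite{WKR,GC}. Without it, the first player (P1) still has strategies that
are $\ep$-optimal for all small discount rates \cite{MN}, but already in the
Big Match \cite{Gil,BF} they must keep track of what P2 has done. With it,
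one bit of memory is enough in every \emph{product absorbing} game: it is
shown in \cite{GV} that P1 can repeat one mixed action for a geometric number
of stages, and another one afterwards. It is also shown there that Markovian
strategies are not enough.

In \cite{GV}, the proof of the positive statement starts from a description
of the limit value as the value of an auxiliary game \cite{Lar,CLS}. It then
follows the best stationary replies of P2 as the discount rate vanishes,
through a discussion of their limit and a series of estimates involving the
absorption time. The proof of the negative statement combines the
Borel--Cantelli lemma, the law of large numbers and Le Cam's Poisson
approximation \cite{LeCam}.\footnote{Comparisons and numbering refer to the
arXiv version of \cite{GV}. We have not consulted the text of the journal
version, and we know of no other proof of the theorem.}

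We use none of these. For the positive statement, a one-step recursion gives
the payoff of the automaton exactly, as a ratio of two linear functions of
P2's mixed action. After a shift of the rewards, only the sign of the
numerator matters, and this leaves one inequality for each pure action of P2.
Best replies play no role, and we do not even need the discounted values to
converge. For the negative statement, we let one action of P2 halve the
probability of absorption in every stage. Under a Markovian strategy, this
raises the probability of never being absorbed to at least its square root,
and that fact alone yields a counterexample. It is a $2\times2$ game, P2 only
needs constant pure actions, and $\ep$ is explicit.

Several ingredients are borrowed. The two-phase automaton, the division into
two cases in Section~\ref{sec:positive}, and the idea of defeating Markovian
strategies by slowing down absorption are due to \cite{GV}. We select the
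parameters of the automaton as Sorin and Vigeral \cite[Section~3.1]{SV} select
a strategy in the auxiliary game, in an argument that builds on
\cite{Lar,CLS}. This step takes a few lines and is proved below. Formula
\eqref{eq:stat} is classical, and comparing a payoff with a threshold through
the sign of a numerator is a familiar device, see \emph{e.g.} \cite{AOB}.

\paragraph{Outline.}
Section~\ref{sec:setup} recalls the model and the theorem, which is proved in
Section~\ref{sec:proof}. Section~\ref{sec:rmdp} notes that the proof also
covers robust MDPs whose uncertainty sets are not polyhedral.

\section{Setup and main result}\label{sec:setup}

\subsection{Setup}

We consider an \emph{absorbing game} \cite{Koh} with finite action sets $A$
for P1 and $B$ for P2. There is one non-absorbing state $s$ and a finite set
$S^*$ of absorbing states. In each stage $t\ge1$ spent in $s$, the players
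simultaneously choose actions $a$ and $b$, which are then observed. P2 pays
$r(a,b)$ to P1, and the next state is drawn from $p(\cdot\mid a,b)$. A state
$s^*\in S^*$ is never left and, as in \cite{GV}, pays a fixed reward $r(s^*)$
in every stage. Since all strategies are optimal from such a state, play
always starts in $s$. We set
\[
p^*(a,b):=\sum_{s^*\in S^*}p(s^*\mid a,b),\qquad
g^*(a,b):=\sum_{s^*\in S^*}p(s^*\mid a,b)\,r(s^*),
\]
and extend $r$, $p^*$ and $g^*$ bilinearly to pairs of mixed actions
$(x,y)\in\Delta(A)\times\Delta(B)$. A mixed action is identified with the
\emph{stationary} strategy that repeats it.

Let $r_t$ be the reward in stage $t$. For $\lambda\in(0,1)$, the discounted
payoff of a pair of strategies is
\[
\gamma_\lambda(\sigma,\tau):=
\sum_{t\ge1}\lambda(1-\lambda)^{t-1}\,\E_{\sigma,\tau}[r_t].
\]
By Shapley's theorem \cite{Sha}, the discounted game has a value $v_\lambda$
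and stationary optimal strategies: there are $x_\lambda\in\Delta(A)$ and
$y_\lambda\in\Delta(B)$ such that
\begin{equation}\label{eq:shapley}
\gamma_\lambda(\sigma,y_\lambda)\le v_\lambda\le\gamma_\lambda(x_\lambda,\tau)
\quad\text{for all strategies $\sigma$ and $\tau$.}
\end{equation}

\subsection{Definitions}

The following notions are those of \cite{GV}.

\begin{definition}
A strategy $\sigma$ of P1 is \emph{Blackwell $\ep$-optimal} if, for some
$\lambda_0>0$, one has $\gamma_\lambda(\sigma,y)\ge v_\lambda-\ep$ for all
$\lambda\in(0,\lambda_0)$ and all $y\in\Delta(B)$.
\end{definition}

\begin{definition}
The game is \emph{product absorbing} if $\{(a,b):p^*(a,b)>0\}=A^*\times B^*$
for some $A^*\subseteq A$ and $B^*\subseteq B$.
\end{definition}

A strategy of P1 is \emph{Markovian} if the mixed action it uses in $s$
depends only on the stage. An \emph{autonomous automaton} of size $m$ consists
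of a time-homogeneous Markov chain $(k_t)_{t\ge1}$ on a set $K$ of $m$
internal states, with a possibly random initial state, and of a map
$f:K\to\Delta(A)$. The transitions of the chain do not depend on the play, and
P1 uses the mixed action $f(k_t)$ in stage $t$. A stationary strategy is an
autonomous automaton of size 2, with $f$ constant.

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 2.1]{GV}}]\label{th:main}\leavevmode
\begin{enumerate}
\item[(i)] In some product absorbing game and for some $\ep>0$, P1 has no
Markovian Blackwell $\ep$-optimal strategy.
\item[(ii)] In every product absorbing game and for every $\ep>0$, some
autonomous automaton of size 2 is Blackwell $\ep$-optimal.
\end{enumerate}
\end{theorem}

As in \cite{GV}, one of the two internal states in (ii) can be taken to be
absorbing.

\section{Blackwell optimality in product absorbing games}\label{sec:proof}

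We compute the payoffs that we need in Section~\ref{sec:formulas}, and then
prove (i) in Section~\ref{sec:negative} and (ii) in
Section~\ref{sec:positive}.

\subsection{Two payoff formulas}\label{sec:formulas}

Given $z,x\in\Delta(A)$ and $\delta\in(0,1)$, let $\sigma(z,x,\delta)$ be the
following strategy. Before each stage, including the first, P1 tosses a coin
that shows heads with probability $\delta$. She plays $z$ as long as she has
seen only tails, and $x$ from the first heads on. This is an autonomous
automaton of size 2, whose internal state records whether heads has occurred.

We write
\[
N_\lambda(x,y):=\lambda r(x,y)+(1-\lambda)g^*(x,y),\qquad
D_\lambda(x,y):=\lambda+(1-\lambda)p^*(x,y).
\]
Both are linear in $y\in\Delta(B)$, and $D_\lambda\ge\lambda>0$.

\begin{lemma}\label{lem:pay}
For all $\lambda\in(0,1)$, $x\in\Delta(A)$ and $y\in\Delta(B)$,
\begin{equation}\label{eq:stat}
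\gamma_\lambda(x,y)=\frac{N_\lambda(x,y)}{D_\lambda(x,y)}.
\end{equation}
If moreover $p^*(x,y)=0$ and $\sigma=\sigma(z,x,\delta)$, then
\begin{equation}\label{eq:auto}
\gamma_\lambda(\sigma,y)=
\frac{\delta\, r(x,y)+(1-\delta)N_\lambda(z,y)}
     {\delta+(1-\delta)D_\lambda(z,y)}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $(1-\lambda)(1-p^*)=1-D_\lambda$. Conditioning on the outcome of the
first stage thus gives
$\gamma_\lambda(x,y)=N_\lambda(x,y)+(1-D_\lambda(x,y))\gamma_\lambda(x,y)$,
which is \eqref{eq:stat}.

Under $(\sigma,y)$, if the first toss is heads, play never leaves $s$ and the
payoff is $r(x,y)$. If it is tails, $(z,y)$ is played once and, unless play is
absorbed, $(\sigma,y)$ starts afresh. Hence
\[
\gamma_\lambda(\sigma,y)=\delta\, r(x,y)+(1-\delta)
\bigl[N_\lambda(z,y)+(1-D_\lambda(z,y))\,\gamma_\lambda(\sigma,y)\bigr],
\]
which is \eqref{eq:auto}.
\end{proof}

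\subsection{A Big Match with random absorption}\label{sec:negative}

In the game of Table~1, the reward in $s$ depends only on the action of P2: it
is $-1$ for \texttt{Left} and $1$ for \texttt{Right}. The entries give the
next state, and $c^*$ denotes an absorbing state with reward $c$. The game is
product absorbing, with $A^*=\{\texttt{Top}\}$ and $B^*=B$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|c|c|}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{\texttt{Left} (reward $-1$)}
 & \multicolumn{1}{c}{\texttt{Right} (reward $1$)}\\ \cline{2-3}
\texttt{Top} & $2^*$ or $s$, each with probability $\frac12$ & $(-1)^*$\\
\cline{2-3}
\texttt{Bottom} & $s$ & $s$\\ \cline{2-3}
\end{tabular}

\medskip
Table 1: A Big Match with random absorption
\end{center}

The next proposition implies Theorem~\ref{th:main}(i).

\begin{proposition}\label{prop:markov}
In the game of Table~1, no Markovian strategy is Blackwell $\ep$-optimal when
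$\ep<\frac1{50}$.
\end{proposition}

\begin{proof}
Let $\lambda\le\frac12$, and let $x$ play \texttt{Top} with probability
$\lambda/(1-\lambda)$. Since $g^*(\texttt{Top},\cdot)=(1,-1)$ and
$r(x,\cdot)=(-1,1)$, one has $N_\lambda(x,\cdot)=0$. By \eqref{eq:shapley} and
\eqref{eq:stat}, $v_\lambda\ge\gamma_\lambda(x,y_\lambda)=0$.

Let now $\sigma$ be a Markovian strategy, which plays \texttt{Top} with
probability $q_t$ in stage $t$. Against the constant actions \texttt{Left} and
\texttt{Right}, the probabilities of still being in $s$ in stage $t$ are
\[
L_t:=\prod_{k<t}\Bigl(1-\frac{q_k}2\Bigr)\qquad\text{and}\qquad
R_t:=\prod_{k<t}(1-q_k),
\]
so the expected rewards in stage $t$ are $2-3L_t$ and $2R_t-1$. The sequences
$(L_t)$ and $(R_t)$ decrease to limits $L$ and $R$, and
\[
R\le L^2\qquad\text{because}\qquad 1-q\le\Bigl(1-\frac q2\Bigr)^2 .
\]
The discounted averages of a convergent sequence tend to its limit as
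$\lambda\to0$. Therefore
\[
\lim_{\lambda\to0}\gamma_\lambda(\sigma,\texttt{Left})=2-3L,\qquad
\lim_{\lambda\to0}\gamma_\lambda(\sigma,\texttt{Right})=2R-1\le 2L^2-1 .
\]
If $L\ge\frac7{10}$, the first limit is at most $-\frac1{10}$. Otherwise, the
second is at most $-\frac1{50}$. Since $v_\lambda\ge0$ for small $\lambda$,
the result follows.
\end{proof}

\begin{remark}
Although this is not needed for the theorem, the argument also applies to the
modified Big Match of \cite{GV}, whose transitions are deterministic:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline 1^*&0^*&\frac12\\ \hline 0&1&\frac12\\ \hline
\end{array}
\]
Here the entries are rewards, and a starred reward is received in the current
stage and in all later ones. For
$\sigma(\texttt{Top},\texttt{Bottom},\frac12)$, the numerator of
\eqref{eq:auto} is half the denominator in each column, so this automaton
earns exactly $\frac12$ for all $\lambda$ and $y$. As the third column holds
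P1 to $\frac12$, we get $v_\lambda=\frac12$, and the automaton is Blackwell
$0$-optimal. With the notation above, the expected reward of a Markovian
strategy in stage $t$ is $R_{t+1}$ against the second column, and
$1-L_{t+1}+\frac14L_t$ against the even mixture of the other two. One of the
limit payoffs is thus at most $\min(L^2,1-\frac34L)\le\frac{49}{100}$. This
recovers \cite[Proposition~3.1]{GV}, with any $\ep<\frac1{100}$.
\end{remark}

\subsection{Blackwell $\ep$-optimal automata}\label{sec:positive}

We now prove Theorem~\ref{th:main}(ii). Fix a product absorbing game and
$\ep>0$. Adding the same constant to the rewards in all states shifts all
payoffs and values by that constant, so we may assume that
$\limsup_{\lambda\to0}v_\lambda=\ep/2$. Then $v_\lambda-\ep<0$ for small
$\lambda$, and it is enough to prove the following.

\begin{proposition}\label{prop:positive}
In a product absorbing game with $\limsup_{\lambda\to0}v_\lambda>0$, there are
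an autonomous automaton $\sigma$ of size 2 and $\lambda_0>0$ such that
$\gamma_\lambda(\sigma,y)>0$ for all $\lambda\in(0,\lambda_0)$ and
$y\in\Delta(B)$.
\end{proposition}

\begin{proof}
Choose $\eta>0$ and a sequence $\lambda_n\to0$ along which
$v_{\lambda_n}\ge\eta$ and the optimal strategies $x_n:=x_{\lambda_n}$
converge to some $x\in\Delta(A)$. By \eqref{eq:shapley} and \eqref{eq:stat},
\begin{equation}\label{eq:opt}
\lambda_n r(x_n,b)+(1-\lambda_n)g^*(x_n,b)\ \ge\
\eta\bigl(\lambda_n+(1-\lambda_n)p^*(x_n,b)\bigr)
\quad\text{for all }b\in B.
\end{equation}
Letting $n\to\infty$ gives
\begin{equation}\label{eq:first}
g^*(x,b)\ge\eta\,p^*(x,b)\quad\text{for all }b\in B.
\end{equation}
Next, fix one $n$ such that $r(x,b)>r(x_n,b)-\eta$ for all $b$, and set
$z:=x_n$ and $\delta:=\lambda_n$. The right-hand side of \eqref{eq:opt} is at
least $\eta\delta$, hence
\begin{equation}\label{eq:second}
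\delta\, r(x,b)+(1-\delta)g^*(z,b)>0\quad\text{for all }b\in B.
\end{equation}

The payoff of our automaton will be given by \eqref{eq:stat} or
\eqref{eq:auto}. In both formulas the denominator is positive and the
numerator is linear in $y$. As $B$ is finite, it suffices to check, for each
pure action $b$, that the numerator at $b$ is positive for all small
$\lambda$.

\medskip\noindent
\textbf{Case 1:} $x(A^*)=0$. Take $\sigma:=\sigma(z,x,\delta)$. Since
$p^*(x,\cdot)=0$, formula \eqref{eq:auto} applies. As $\lambda\to0$, its
numerator at $b$ tends to the left-hand side of \eqref{eq:second}, which is
positive.

\medskip\noindent
\textbf{Case 2:} $x(A^*)>0$. Take $\sigma:=x$, so that the numerator is
$N_\lambda(x,b)$. If $b\in B^*$, the product structure gives $p^*(x,b)>0$, and
$N_\lambda(x,b)\to g^*(x,b)>0$ by \eqref{eq:first}. If $b\notin B^*$, then
$g^*(\cdot,b)=0$, and $N_\lambda(x,b)=\lambda r(x,b)>0$ by \eqref{eq:second}.
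\end{proof}

This completes the proof of Theorem~\ref{th:main}. The reason why Case 1 works
can be read off Lemma~\ref{lem:pay}. As $\lambda\to0$, formula \eqref{eq:auto}
turns into formula \eqref{eq:stat} for $\gamma_\delta(z,y)$, with $r(z,y)$
replaced by the nearby number $r(x,y)$. The coin thus lets P1 reproduce, at
every small discount rate, nearly the payoff that she gets at the single rate
$\delta$ for which $z$ is optimal.

\section{Implications for robust MDPs}\label{sec:rmdp}

Finite stochastic games correspond to $s$-rectangular robust MDPs with
polyhedral uncertainty sets \cite[Section~5]{GV}. A general compact convex
uncertainty set corresponds instead to a compact action set for P2, and the
proof above needs little change in that setting.

\begin{proposition}
Theorem~\ref{th:main}(ii) remains true if $B$ is a compact metric space, and
$r(a,b)$ and $p(\cdot\mid a,b)$ are continuous in $b$.
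\end{proposition}

\begin{proof}
Discounted games with finitely many states, compact metric action sets and
continuous data have a value and stationary optimal strategies \cite{MP}. Thus
\eqref{eq:shapley} holds, and Lemma~\ref{lem:pay}, \eqref{eq:first} and
\eqref{eq:second} follow as before. It remains to choose $\lambda_0$
independently of $b$. Note that $N_\lambda\to g^*$ uniformly as $\lambda\to0$.

In Case 1, the left-hand side of \eqref{eq:second} has a positive minimum over
$B$, which suffices. In Case 2, the compact set $C:=\{b:r(x,b)\le0\}$ is
contained in $B^*$ by \eqref{eq:second}. By \eqref{eq:first}, $g^*(x,\cdot)$
is then bounded below on $C$ by a positive constant, so that
$N_\lambda(x,\cdot)>0$ on $C$ for all small $\lambda$. Outside $C$, one has
$r(x,b)>0$ and $g^*(x,b)\ge0$, so that $N_\lambda(x,b)>0$ for every $\lambda$.
\end{proof}

Two-state automata are therefore enough for Blackwell $\ep$-optimality in
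every $s$-rectangular robust MDP with compact convex uncertainty sets whose
associated game is product absorbing.

\end{document}
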